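\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Sub}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}

\title{The Hardy number and the sublinear critical exponent\\
for quasilinear elliptic equations in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider positive supersolutions to $-\mathrm{div}\,\A(x,\nabla u)=|x|^{-s}u^p$, $p<m-1$,
in an arbitrary unbounded open set $D\subset\{|x|>1\}\subset\R^N$. The operator is of
$m$--Laplace type, with measurable coefficients. We prove that for $s<m$ the critical exponent is
$p_\ast=m-1-(m-s)/h$, where $h$ is the supremum of those $\beta$ for which $|x|^\beta$ has a
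superharmonic majorant in $D$. There are no positive supersolutions at $p=p_\ast$ if $D$ is cone--like or
star--shaped and the operator is dilation invariant. In other domains they may exist.
\end{abstract}

\section{Introduction}

This paper is concerned with positive supersolutions to the equation
\begin{equation}\label{eq}
Qu:=-\mathrm{div}\,\A(x,\nabla u)=|x|^{-s}u^p\quad\mbox{in }D.
\end{equation}
Here $D$ is an unbounded open subset of $\{x\in\R^N:|x|>1\}$, $N\ge2$, $1<m<\infty$, $s\in\R$ and
$-\infty<p<m-1$. The field $\A:\R^N\times\R^N\to\R^N$ is measurable in $x$, and there is $\Lambda\ge1$
such that for all $x$, all $\xi\ne\eta$ and all real $t\neq0$
\begin{equation}\label{A}
\begin{gathered}
\A(x,t\xi)=t|t|^{m-2}\A(x,\xi),\qquad
|\A(x,\xi)-\A(x,\eta)|\le\Lambda(|\xi|+|\eta|)^{m-2}|\xi-\eta|,\\
(\A(x,\xi)-\A(x,\eta))\cdot(\xi-\eta)\ge\Lambda^{-1}(|\xi|+|\eta|)^{m-2}|\xi-\eta|^2.
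\end{gathered}
\end{equation}
This covers the $m$--Laplacian and, for $m=2$, all linear uniformly elliptic operators
$-\mathrm{div}(a(x)\nabla\,\cdot)$ with bounded measurable coefficients.
A {\em positive supersolution} to (\ref{eq}) is a function $0<u\in W^{1,m}_{loc}(D)$ such that
$$\int_D\A(x,\nabla u)\cdot\nabla\varphi\,dx\ge\int_D|x|^{-s}u^p\varphi\,dx
\quad\mbox{for all }0\le\varphi\in C_0^\infty(D).$$
Other differential inequalities are understood in the same way. A function $v\in W^{1,m}_{loc}$
with $Qv\ge0$ ($Qv\le 0$) is called a {\em $Q$--supersolution} ({\em $Q$--subsolution}).
The {\em critical exponent} is
$$p_\ast=\sup\{p<m-1:\mbox{(\ref{eq}) has a positive supersolution}\},\qquad\sup\emptyset:=-\infty.$$

\begin{remark}
$(i)$ A positive constant factor on the right of (\ref{eq}) is removed by passing to a multiple of $u$.

$(ii)$ Nothing is assumed about $\partial D$ or about the shape of $D$ at infinity.
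The restriction $|x|>1$ keeps $D$ away from the singularity of the weight.
\end{remark}

For $Q=-\Delta$ in a cone--like domain $\{|x|>1,\ x/|x|\in\Omega\}$, Kondratiev, Liskevich, Moroz and
Sobol \cite{KLMS} proved that $p_\ast=\min\{1-\frac{2-s}{\alpha_+},1\}$, and that a critical value
$p_\ast<1$ belongs to the nonexistence range. Here $\alpha_+\ge0$ is determined by
$\alpha_+(\alpha_++N-2)=\lambda_1(\Omega)$, the first Dirichlet eigenvalue of the domain
$\Omega\subseteq S^{N-1}$. Liskevich, Lyakhova and Moroz included Hardy potentials, for the Laplacian in
cones \cite{LLM1} and for the $m$--Laplacian in exterior domains \cite{LLM2}. Armstrong and Sirakov
\cite{AS} treated general nonlinearities, for nonlinear operators in exterior domains and for the
Laplacian in cones. Recently Guo, Li and Zhang \cite{GLZ} classified the solutions of the singular
Dirichlet problem in Lipschitz cones, and Biswas and Quaas \cite{BQ} studied positive powers for the fractional
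$m$--Laplacian in $C^2$ cones. These results rely on homogeneous solutions or barriers, which are not
available in general domains or for general coefficients.

For $0<p<m-1$ there are also potential theoretic criteria that allow general weights. They are stated in terms of
weighted norm inequalities or nonlinear potentials. See Quinn and Verbitsky \cite{QV} and Verbitsky \cite{V} for
linear operators, Cao and Verbitsky \cite{CV} for quasilinear operators in $\R^N$, and Hara \cite{Ha} for finite
energy solutions in bounded domains.

We show that for every $D$ and $\A$ a single number, independent of $s$, determines $p_\ast$.
By a {\em majorant} of a function $\psi$ we mean a $Q$--supersolution $V$ in $D$ with $V\ge\psi$. Set
$$h=h(D,\A):=\sup\{\beta\ge0:\ |x|^\beta\mbox{ has a majorant}\}\in[0,\infty].$$
For the Laplacian this is the classical {\em Hardy number} of $D$, see Hansen \cite{H} and Burkholder
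\cite{B}. In the critical case we use the condition
\begin{equation}\label{S}
\mbox{for some }\rho>1:\quad\A(\rho x,\xi)\equiv\A(x,\xi),\quad\mbox{and }\ x/\rho\in D\ \mbox{ whenever }x\in D,\ |x|>\rho.
\end{equation}
For operators independent of $x$ it holds in all cone--like domains. More generally, it holds in the part
$\{|x|>1\}$ of any open set that is star--shaped with respect to the origin. Our main result is the following.

\begin{theorem}\label{Main}
Let $(s,h)\ne(m,0)$. Then
$$p_\ast=\min\Big\{m-1-\frac{m-s}{h},\ m-1\Big\},$$
and (\ref{eq}) has a positive supersolution for every $p<p_\ast$.
If (\ref{S}) holds and $-\infty<p_\ast<m-1$, then there is no positive supersolution for $p=p_\ast$.
\end{theorem}

For $h=0$ the fraction is $\pm\infty$, according to the sign of $m-s$.
We derive Theorem \ref{Main} from two finer statements, neither of which assumes (\ref{S}).
They involve the scaling exponent
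$$\alpha:=\frac{m-s}{m-1-p}.$$

\begin{theorem}\label{Log}
There is $\sigma=\sigma(N,m,p)>0$ with the following properties.
\begin{itemize}
\item[$i)$] If $|x|^\alpha\log^{\sigma}(2|x|)$ has a majorant, then (\ref{eq}) has a positive supersolution.
\item[$ii)$] If (\ref{eq}) has a positive supersolution, then $|x|^\alpha\log^{-\sigma}(2|x|)$ has a majorant.
\end{itemize}
\end{theorem}

Write $B_R=B(0,R)$, and extend functions in $W^{1,m}_0$ by zero. If $B$ is a ball or $\R^N$, let $\Sub(B)$
be the class of $Q$--subsolutions $w\ge0$ in $B$ that vanish off $D$, in the sense that
$w\phi\in W_0^{1,m}(D)$ for all $\phi\in C_0^\infty(B)$.

\begin{theorem}\label{PL}
Let $s\le m$ and let (\ref{eq}) have a positive supersolution. Then every nontrivial $H\in\Sub(\R^N)$
satisfies $R^{-\alpha}\sup_{B_R}H\to\infty$ as $R\to\infty$.
\end{theorem}

\begin{remark}
$(i)$ For the Laplacian in a cone--like domain $h=\alpha_+$, and Theorem \ref{Main} reduces to the main theorem of
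\cite{KLMS}. For general $D$ it appears to be new even for the Laplacian. The closest result we know is
Burkholder's \cite{B}: the Brownian exit time from a domain has finite mean if and only if $|x|^2$ has a
harmonic majorant there. This corresponds to $Q=-\Delta$ and $p=s=0$.

$(ii)$ Let $Q$ be linear, $D$ connected and $x_0\in D$. Let $\omega_R$ be the least majorant of the indicator of
$\{|x|>R\}$. Then
$$h=\liminf_{R\to\infty}\frac{\log(1/\omega_R(x_0))}{\log R},$$
as in \cite{E,KS}. Indeed, a majorant of $|x|^\beta$ dominates $R^\beta\omega_R$. Conversely,
$\sum_{k\ge0}2^{(k+1)\beta}\omega_{2^k}$ is a majorant of $|x|^\beta$ if it converges at $x_0$.

$(iii)$ Suppose that $QH=0$ in $D$ for an unbounded $H\in C(\overline D)$ that is positive in $D$ and
vanishes on $\partial D\setminus\overline B_1$. If $H\le C|x|^\beta$ and $|\nabla H|\ge c|x|^{\beta-1}$, then $h=\beta$.
Indeed, for $0<\theta<1$ a multiple of $H^\theta$ is a supersolution to (\ref{eq}) with $p=m-1-m/\theta$
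and $s=m-m\beta$, so $h\ge\theta\beta$. The bound $h\le\beta$ follows from Theorems \ref{Main} and \ref{PL},
the latter applied to $(H-M)_+$ with $M$ large. For instance, $h=\pi(1+b^2)/\theta_0$ for the Laplacian in the spiral
$\{re^{i\theta}:r>1,\ |\theta-b\log r|<\theta_0/2\}$, $0<\theta_0\le2\pi$.

$(iv)$ The case $(s,h)=(m,0)$ has to be excluded. For the Laplacian in $\{|x|>1\}$ one has $h=0$ in all
dimensions. If $s=2$ and $N\ge3$, Theorem \ref{PL} with $H=(1-|x|^{2-N})_+$ gives $p_\ast=-\infty$.
If $s=N=2$, a multiple of $(\log|x|)^{2/(1-p)}$ solves (\ref{eq}) for each $p<-1$.

$(v)$ Without (\ref{S}) we do not obtain a necessary and sufficient condition on the critical line $\alpha=h$.
Section \ref{Ex} shows that, even for the Laplacian, both existence and nonexistence can occur on this line
in one and the same domain. It also shows that neither logarithm in Theorem \ref{Log} can be omitted.
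\end{remark}

The proofs use no Green function, Harnack chains or superposition. Instead we estimate the ratio and the
difference of two functions directly, by the truncation method of De Giorgi and Stampacchia. The resulting
multiplicative errors are summable over dyadic scales, as in the box argument of Bass and Burdzy
\cite{BB}. Comparison of two functions through their logarithms is familiar from D\'\i az and Sa\'a \cite{DS}.
In the critical case we improve an extremal ratio by a strict comparison, as is done in \cite{AS}.

\section{Proof of Theorems \ref{Main}--\ref{PL}}

\paragraph{Preliminaries.}
We omit the argument $x$ of $\A$ and put
$$q=m-1-p,\qquad\kappa=\max\{m,2\},\qquad\chi=\frac N{N-1},\qquad
\M(\xi,\eta)=(\A(\xi)-\A(\eta))\cdot(\xi-\eta).$$
Inequalities between functions hold a.e., and suprema are essential.
The constants in Lemmas \ref{coer}--\ref{step} depend only on $N,m,\Lambda,p,s$.
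We refer to \cite{HKM} for the basic theory of $Q$. In particular, positive $Q$--supersolutions are locally
bounded away from zero.

If $v>0$ and $Qv\ge f\ge0$ in an open set $G$, then
\begin{equation}\label{log}
\int_G\big(|\nabla\log v|^m+fv^{1-m}\big)|y|^m\le C\int_G|\nabla y|^m\quad\mbox{for all }y\in W_0^{1,m}(G).
\end{equation}
For $y\in C_0^\infty(G)$ this follows by testing with $|y|^mv^{1-m}$, and in general by Fatou's lemma.
We also use three standard facts.
\begin{itemize}
\item[(a)] A sequence of $Q$--supersolutions, or of $Q$--subsolutions, that is bounded in $W^{1,m}_{loc}$ has a
subsequence such that $v_n\to v$ in $L^m_{loc}$ and $\nabla v_n\to\nabla v$ a.e. \cite{BM}.
Hence $Qv_n\to Qv$ in distributions.
\item[(b)] If $0\le e_{j+1}\le(Ab^je_j)^\chi$ with $b>1$, and $0\le e_0\le c(N,b)A^{-N}$, then $e_j\to0$
\cite[Lemma 7.1]{G}.
\item[(c)] If $Z\ge0$ is bounded and $Z(\tau')\le\frac12Z(\tau)+A(\tau'-\tau)^{-n}$ for $a\le\tau<\tau'\le b$,
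then $Z(b)\le C(n)A(b-a)^{-n}$ \cite[Lemma 6.1]{G}.
\end{itemize}
The next lemma compensates for the degeneracy of $\M$.

\begin{lemma}\label{coer}
Let $v$ be a positive $Q$--supersolution in $G$. Let $z\in W^{1,m}_{loc}(G)$ and $\phi\in C^\infty(\R^N)$ take values
in $[0,1]$, with $z\phi\in W_0^{1,m}(G)$. Suppose that on $F=\{\phi>0,\ \nabla z\ne0\}$ one has
$\nabla z=\xi-\eta$ and $|\eta|\le|\nabla\log v|$. Then $y=(z\phi)^{\kappa/m}$ satisfies
$$\int_G|\nabla y|^m\le C\int_F\phi^\kappa\M(\xi,\eta)+C\int_Gz^\kappa|\nabla\phi|^m.$$
\end{lemma}

\begin{proof}
For $0<\theta\le1$ we have
$$\theta^{\kappa-m}|\xi-\eta|^m\le C\M(\xi,\eta)+\theta^\kappa|\eta|^m.$$
This is clear if $m\ge2$ or $|\xi-\eta|\le\theta|\eta|$. Otherwise it follows from (\ref{A}) and
$|\xi|+|\eta|\le3|\xi-\eta|/\theta$. Taking $\theta=\eps z$ with $0<\eps<1$, we get
$$|\nabla y|^m\le C_\eps\phi^\kappa\M(\xi,\eta)1_F+C\eps^m|\nabla\log v|^my^m+Cz^\kappa|\nabla\phi|^m.$$
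Now integrate. Since $y\in W_0^{1,m}(G)$, the middle term is absorbed for small $\eps$, by (\ref{log}).
\end{proof}

\paragraph{Existence.}
We add the right hand side of (\ref{eq}) to a majorant piece by piece. The following lemma gives the cost of one piece.

\begin{lemma}\label{add}
There is $\eps_0>0$ with the following property. Let $G\Subset D$ be open and let $V\in W^{1,m}(G)$ be a positive
$Q$--supersolution. Let $R\ge2$, $t>0$, $0<\eps\le\eps_0$ and
$$0\le f\le\eps\,t^{m-1}(R\log R)^{-m}\,1_{B_R\cap\{V\ge t\}}.$$
Then the solution $v\in V+W_0^{1,m}(G)$ of $Qv=QV+f$ satisfies
$V\le v\le\exp\big(C\eps^{1/(\kappa-1)}\big)V$ in $G$.
\end{lemma}

\begin{proof}
The solution exists by the theory of monotone operators, and $v\ge V$ by comparison. Set
$$z=\log\frac{v+t}{V+t}\in W_0^{1,m}(G),\qquad\xi=\nabla\log(v+t),\qquad\eta=\nabla\log(V+t).$$
For $k\ge0$ and $0<l\le1$ let $T(z)=\min\{(z-k)_+,l\}$ and
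$\widetilde T(z)=\int_0^ze^{(m-1)\tau}T'(\tau)\,d\tau\ge T(z)$. Since $QV\ge0$,
$$\int\A(\nabla v)\cdot\nabla T(z)=\int\A(\nabla V)\cdot\nabla T(z)+\int fT(z)
\le\int\A(\nabla V)\cdot\nabla\widetilde T(z)+\int fT(z).$$
By the homogeneity of $\A$ this reads
$$\int_{\{k<z<k+l\}}(v+t)^{m-1}\M(\xi,\eta)\le\int fT(z).$$
Put $e(k)=R^{-N}|\{z>k\}\cap B_R|$ and $y=T(z)^{\kappa/m}$. Lemma \ref{coer}, applied to $T(z)$ with
$\phi=1$ and the $Q$--supersolution $V+t$, gives
$$\int|\nabla y|^m\le C\eps l\,(R\log R)^{-m}R^Ne(k).$$
Hardy's inequality in $\{|x|>1\}$, in its logarithmic form if $m=N$, gives
$\int_{B_R}y^m\le C(R\log R)^m\int|\nabla y|^m$. Hence, by the Sobolev inequality in $B_R$,
$$l^\kappa e(k+l)^{1/\chi}\le\Big(R^{-N}\int_{B_R}y^{m\chi}\Big)^{1/\chi}
\le C(R\log R)^mR^{-N}\int|\nabla y|^m\le C\eps l\,e(k).$$
For $0<d\le1$ the numbers $e_j=e(d-2^{-j}d)$ therefore satisfy
$e_{j+1}\le(C\eps d^{1-\kappa}2^{j(\kappa-1)}e_j)^\chi$ and $e_0\le|B_1|$.
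By (b), $z\le d$ in $G\cap B_R$ for $d=C\eps^{1/(\kappa-1)}$. We choose $\eps_0$ so that this $d$ is at most $1$.

On $\{f>0\}$ we have $t\le V$, and so $v\le(2e^d-1)V\le e^{2d}V$. Thus
$\varphi=(v-e^{2d}V)_+\in W_0^{1,m}(G)$ satisfies $f\varphi=0$. Consequently
$$\int\A(\nabla v)\cdot\nabla\varphi=\int\A(\nabla V)\cdot\nabla\varphi\le\int\A(e^{2d}\nabla V)\cdot\nabla\varphi,$$
and $\varphi=0$ by (\ref{A}).
\end{proof}

\paragraph{\it Proof of Theorem \ref{Log} $(i)$.}
Let $\sigma q>m+\kappa-1$. A multiple $V$ of the given majorant satisfies $V\ge2^{k\alpha}k^\sigma$ for
$2^{k-1}\le|x|<2^k$, $k\ge1$. So, up to a null set, $D$ is the disjoint union of the sets
$$D_{kj}=\{x\in D:\ 2^{k-1}\le|x|<2^k,\ t_{kj}\le V<2t_{kj}\},\qquad t_{kj}=2^{j+k\alpha}k^\sigma,\quad k\ge1,\ j\ge0.$$
Let $f=c_0|x|^{-s}V^p$. Since $\alpha q=m-s$, the function $f1_{D_{kj}}$ satisfies the bound in Lemma \ref{add} with
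$$R=2^k,\qquad t=t_{kj},\qquad\eps=\eps_{kj}:=Cc_0\,2^{-jq}k^{m-\sigma q}.$$
Fix $c_0>0$ so that all $\eps_{kj}\le\eps_0$. By the choice of $\sigma$, $\sum_{k,j}\eps_{kj}^{1/(\kappa-1)}<\infty$.

Let $G_n\Subset D$ be an exhaustion of $D$ and let $f_n=\sum_{k,j\le n}f1_{D_{kj}}$. Apply Lemma \ref{add} in $G_n$
successively to the terms of this sum. This is allowed because each step produces a larger $Q$--supersolution.
We obtain $v_n\in W^{1,m}(G_n)$ with
$$Qv_n=QV+f_n,\qquad V\le v_n\le CV,$$
where $C$ does not depend on $n$. Locally $V$ is bounded away from zero and $p+1<m$, so $fV\in L^1_{loc}(D)$.
Testing with $(v_n-V)\phi^m$, $0\le\phi\in C_0^\infty(D)$, shows that $(v_n)$ is bounded in $W^{1,m}_{loc}(D)$.
By (a), a limit $v$ satisfies $V\le v\le CV$ and $Qv\ge f\ge c|x|^{-s}v^p$. A large multiple of $v$ is a
supersolution to (\ref{eq}).
\qed

\paragraph{Nonexistence.}
Supersolutions are not assumed to have finite energy near $\partial D$, so we first justify our test functions.

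\begin{lemma}\label{test}
Let $B$ be a ball, $w\in\Sub(B)$, and let $v>0$ satisfy $Qv\ge f\ge0$ in $D$. Let $z=(w-v)_+$ in $D\cap B$, and
let $\phi\in C_0^\infty(B)$, $0\le\phi\le1$. Then $z\phi\in W_0^{1,m}(D\cap B)$ and $\nabla v\in L^m(\{z\phi>0\})$.
The inequalities for $v$ and $w$ may be tested with any $\varphi\in W^{1,m}(D\cap B)$ such that
$0\le\varphi\le z\phi$. In particular, for $k\ge1$,
\begin{equation}\label{cacc}
\int_{\{z>0\}}\phi^k\M(\nabla w,\nabla v)+\int fz\phi^k\le k\int|\A(\nabla w)-\A(\nabla v)|\,z\,\phi^{k-1}|\nabla\phi|.
\end{equation}
\end{lemma}

\begin{proof}
Let $W=w\phi_0$, where $\phi_0\in C_0^\infty(B)$ equals $1$ on the support of $\phi$. Take $W_n\in C_0^\infty(D)$
converging to $W$ in $W^{1,m}$ and a.e. Testing $Qv\ge0$ with $(W_n-v)_+$ gives
$\int_{\{v<W_n\}}|\nabla v|^m\le C\int|\nabla W_n|^m$. Hence $\nabla v\in L^m(\{v<W\})$ and
$(W-v)_+\in W_0^{1,m}(D)$, which proves the first two claims.

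It follows that $\varphi\in W_0^{1,m}(D\cap B)$. So $\varphi$ is the $W^{1,m}$--limit of functions
$0\le\varphi_n\le\varphi$ with compact supports in $D\cap B$. Their gradients vanish outside $\{z\phi>0\}$,
so we can test with $\varphi_n$ and pass to the limit.
\end{proof}

If $w\in\Sub(B_{2R})$, then (\ref{cacc}) with $\phi=1$ on $B_R$ yields the comparison principle
\begin{equation}\label{comp}
w\le v\mbox{ in $D$ near }\partial B_R\quad\Longrightarrow\quad w\le v\mbox{ in }D\cap B_R.
\end{equation}
The key lemma says that $w-v$ is uniformly small from above if the set $\{w>v\}$ is thin in a spectral sense.
No bound on $v$ or $w$ is required outside this set.

\begin{lemma}\label{sup}
There is $\gamma=\gamma(N,m)>0$ with the following property. Let $B=B(x_0,r)$, $2B=B(x_0,2r)$ and $w\in\Sub(2B)$.
Let $v$ be a positive $Q$--supersolution in $D$ and $E=\{x\in D\cap2B:w>v\}$. Suppose that $t,\delta>0$, that
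$w\le t$ on $E$, and that
\begin{equation}\label{thin}
\int_E|y|^m\le\delta r^m\int|\nabla y|^m\quad\mbox{for all }y\in W_0^{1,m}(D\cap2B).
\end{equation}
Then $w\le v+Ct\delta^\gamma$ in $D\cap B$.
\end{lemma}

\begin{proof}
The position of $D$ plays no role here, so we may assume that $x_0=0$ and $r=t=1$.
Fix $d\in(0,1]$. For $0<\tau\le1$ put
$$E_\tau=\{x\in D\cap B_{2-\tau}:w-v>\tau d\},\qquad
Z(\tau)=\int_{E_\tau}(1+|\nabla v|+|\nabla w|)^m+|E_\tau|^{1/\chi}+\delta^{-1}|E_\tau|.$$
The function $Z$ is nonincreasing, and it is finite by Lemma \ref{test}.

Let $0<\tau<\tau'\le1$. Take a cut--off $\phi\in C_0^\infty(B_{2-\tau})$ with $\phi=1$ on $B_{2-\tau'}$ and
$|\nabla\phi|\le2/(\tau'-\tau)$. Set $z=(w-v-\tau d)_+$ and $y=(z\phi)^{\kappa/m}$.
On $E$ we have $v<w\le1$, hence $z\le1$ and $|\nabla v|\le|\nabla\log v|$.
By Lemma \ref{coer}, inequality (\ref{cacc}) for $v+\tau d$ with $k=\kappa$, and H\"older's inequality,
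$$\int|\nabla y|^m\le\frac C{(\tau'-\tau)^m}\int_{E_\tau}(1+|\nabla v|+|\nabla w|)^{m-1}
\le\frac C{(\tau'-\tau)^m}\,Z(\tau)^{1-1/m}|E_\tau|^{1/m}.$$
Let $l=(\tau'-\tau)d$. On $E_{\tau'}$ we have $y^m\ge l^\kappa$ and $|\nabla y|^m\ge l^\kappa|\nabla w-\nabla v|^m$.
Therefore (\ref{log}), (\ref{thin}) and the Sobolev inequality give $l^\kappa Z(\tau')\le C\int|\nabla y|^m$.
By Young's inequality, with $n=m(\kappa+m)$,
$$Z(\tau')\le\tfrac12Z(\tau)+Cd^{-\kappa m}(\tau'-\tau)^{-n}|E_\tau|.$$
Since $|E_\tau|$ is nonincreasing, (c) removes the first term on the right. Thus
$$|E_{\tau'}|^{1/\chi}+\delta^{-1}|E_{\tau'}|\le Cd^{-\kappa m}(\tau'-\tau)^{-n}|E_\tau|.$$
The numbers $e_j=|E_{1-2^{-j-1}}|$ therefore satisfy $e_{j+1}\le(Cd^{-\kappa m}2^{jn}e_j)^\chi$.
The choice $\tau=\frac14$, $\tau'=\frac12$ gives $e_0\le C\delta d^{-\kappa m}$.
By (b), $|E_1|=0$ provided that $\delta\le c\,d^{\kappa m(N+1)}$.
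Take $\gamma=1/(\kappa m(N+1))$ and $d=(\delta/c)^\gamma$. If this number exceeds $1$, the assertion is trivial.
\end{proof}

Until the end of the proof of Theorem \ref{PL}, $u$ is a positive supersolution to (\ref{eq}) and $\alpha\ge0$.
The function $R^{-\alpha}u(Rx)$ is a supersolution to (\ref{eq}) in $R^{-1}D$ for the field $\A(Rx,\xi)$, which again
satisfies (\ref{A}). This lets us rescale the local estimates below to $R=1$.

\begin{lemma}\label{step}
There are $\nu=\nu(N,m,p)>0$ and $\mu_0\in(0,1)$ with the following property. Let $R>0$, $0<\mu\le\mu_0$,
$w\in\Sub(B_{2R})$ and $w\le u+\mu R^\alpha$ in $D\cap B_{2R}$. Then
\begin{align}
w&\le(1+\mu^\nu)u+\tfrac\mu2\big(\tfrac R2\big)^\alpha&&\mbox{in }D\cap B_R,\label{one}\\
w&\le\exp(C\mu^\nu)\big(u+R^{-1}|x|^{\alpha+1}\big)&&\mbox{in }D\cap B_{2R}.\label{many}
\end{align}
\end{lemma}

\begin{proof}
Fix $\nu\in(0,1)$ with $(1-\nu)(1+q\gamma)>1$. Let $R=1$, $|x_0|=1$, $B=B(x_0,\frac14)$ and $v=(1+\mu^\nu)u$.
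On $E=\{x\in D\cap2B:w>v\}$ we have $u<\mu^{1-\nu}$ and $w\le2\mu^{1-\nu}$.
So (\ref{log}) for $u$, with $f=|x|^{-s}u^p$, gives (\ref{thin}) with $\delta=C\mu^{(1-\nu)q}$. By Lemma \ref{sup},
$$w\le v+C\mu^{(1-\nu)(1+q\gamma)}\le v+2^{-\alpha-1}\mu\quad\mbox{in }D\cap B,$$
if $\mu_0$ is small. Since $x_0\in\partial B_1$ is arbitrary, (\ref{comp}) gives (\ref{one}).

By (\ref{one}), the function $w/(1+\mu^\nu)$ satisfies the hypothesis with $\mu/2$ and $R/2$ in place of $\mu$ and $R$.
Iterating, we obtain for every $j\ge0$
$$w\le\big(u+2^{-j}\mu\,(2^{-j}R)^\alpha\big)\prod_{i\ge0}\big(1+(2^{-i}\mu)^\nu\big)\quad\mbox{in }D\cap B_{2^{1-j}R}.$$
Use this for $2^{-j}R\le|x|<2^{1-j}R$ to get (\ref{many}).
\end{proof}

Majorants will be built from obstacle problems. Let $\psi=\psi(|x|)$ be smooth, positive and increasing, and let
$G\Subset D$ be open. Call $\varphi$ admissible if $\psi\le\varphi\in\psi+W_0^{1,m}(G)$.
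There is a unique admissible $w_G$ such that $\int_G\A(\nabla w_G)\cdot\nabla(\varphi-w_G)\ge0$ for all admissible $\varphi$.
It is a continuous $Q$--supersolution in $G$, and $w_G\le\sup_G\psi$ \cite[Chapter 3]{HKM}.
We need two further properties.
\begin{itemize}
\item[(d)] If $b\ge\psi(R)$, then $(w_G-b)_+$, extended by zero, belongs to $\Sub(B_R)$.
\item[(e)] If $(w_{G_n})$ is bounded in $L^m_{loc}(D)$ for an exhaustion $(G_n)$ of $D$, then $\psi$ has a majorant.
\end{itemize}
To prove (d), let $\phi\in C_0^\infty(B_R)$, $0\le\phi\le1$. Then $0\le\phi(w_G-b)_+\le w_G-\psi$, so
$\phi(w_G-b)_+\in W_0^{1,m}(G)$. The function $w_G-\phi\min\{(w_G-b)_+,\eps\}$ is admissible. Hence
$$\int\min\{(w_G-b)_+/\eps,1\}\,\A(\nabla w_G)\cdot\nabla\phi\le0,$$
and we let $\eps\to0$. To prove (e), use the admissible functions $w_{G_n}-(w_{G_n}-\psi)\phi^m$ with cut--offs
$\phi\in C_0^\infty(D)$. They give a bound in $W^{1,m}_{loc}(D)$, and (a) applies.

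\paragraph{\it Proof of Theorem \ref{Log} $(ii)$.}
For $\alpha\le0$ a constant is a majorant, so let $\alpha>0$. Take $\sigma>1/\nu$ and set
$$\psi(r)=r^\alpha\log^{-\sigma}(r_0r),\qquad b_k=\psi(2^k),\qquad\mu_k=2^{1-k\alpha}b_{k+2},\qquad
\lambda_k=\prod_{j\ge k}(1+\mu_j^\nu)\qquad(k\ge0).$$
Here $r_0$ is so large that $\psi$ increases on $[1,\infty)$ and all $\mu_k\le\mu_0$, the constant of Lemma \ref{step};
only the indices $k\ge1$ will be used. Note that $b_{k+2}\le2^\alpha b_{k+1}$, and that $\lambda_1<\infty$ because
$\sigma\nu>1$. We claim that for every open $G\Subset D$ and every $k\ge1$
\begin{equation}\label{ind}
w_G\le\lambda_k(u+2b_{k+1})\quad\mbox{in }G\cap B_{2^k}.
\end{equation}
This holds for large $k$, since $w_G$ is bounded. Suppose that it holds for $k+1$.
By (d), the function $w=(w_G-b_{k+1})_+/\lambda_{k+1}$ belongs to $\Sub(B_{2^{k+1}})$. It satisfies
$w\le u+2b_{k+2}=u+\mu_k2^{k\alpha}$ in $D\cap B_{2^{k+1}}$. By (\ref{one}),
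$$w\le(1+\mu_k^\nu)u+2^{-\alpha}b_{k+2}\le(1+\mu_k^\nu)u+b_{k+1}\quad\mbox{in }D\cap B_{2^k},$$
which gives (\ref{ind}) for $k$.

Thus $w_G\le C(u+\psi)$ with $C$ independent of $G$, and $\psi$ has a majorant by (e).
Both parts of Theorem \ref{Log} now hold for any $\sigma>\max\{1/\nu,(m+\kappa-1)/q\}$.
\qed

\paragraph{The critical case.}
The next lemma replaces the strong comparison principle and the Hopf lemma.

\begin{lemma}\label{strict}
Let $L,n,R>0$ and $0<\eps\le1$. Let $w\in\Sub(B_{2R})$ satisfy $w\le LR^\alpha$ and $w\le(1+\eps)u$ in $D\cap B_{2R}$. Then
$$w\le u+C\eps^nR^\alpha\quad\mbox{in }D\cap B_R,$$
where $C$ depends only on $L,n$ and $N,m,\Lambda,p,s$.
\end{lemma}

\begin{proof}
Let $R=1$, $|x_0|=1$, and $\phi\in C_0^\infty(B(x_0,\frac12))$ with $0\le\phi\le1$. Put $z=(w-u)_+\le\eps u$.
On $\{z\phi>0\}$ we have $u\le L$, so $|x|^{-s}u^p\ge cu^{m-1}$. By (\ref{cacc}),
\begin{equation}\label{c2}
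\int_{\{z>0\}}\phi^m\M(\nabla w,\nabla u)+c\int u^{m-1}z\phi^m\le m\int|\A(\nabla w)-\A(\nabla u)|\,z\,\phi^{m-1}|\nabla\phi|.
\end{equation}
We claim that, with $m_0=\min\{m-1,1\}$,
\begin{equation}\label{gain}
\int u^{m-1}z\,\phi^m\le C\eps^{m_0}\int u^{m-1}z\,|\nabla\phi|^m.
\end{equation}

\smallskip\noindent{\it Case $m\le2$.}
By (\ref{A}), $|\A(\xi)-\A(\eta)|^{m/(m-1)}\le C\M(\xi,\eta)$. So (\ref{c2}) and Young's inequality give
$\int u^{m-1}z\phi^m\le C\int z^m|\nabla\phi|^m$. Since $z\le\eps u$, (\ref{gain}) follows.

\smallskip\noindent{\it Case $m>2$.}
Let $g=|\nabla u|+|\nabla w|$ and $I=\int g^{m-2}z^2\phi^{m-2}|\nabla\phi|^2$. This integral is finite by Lemma \ref{test}.
From (\ref{c2}) and (\ref{A}),
\begin{equation}\label{c3}
\int g^{m-2}|\nabla z|^2\phi^m+\int u^{m-1}z\phi^m\le CI.
\end{equation}
Since $z\le u$, Lemma \ref{test} allows us to test $Qu\ge0$ with $z^2\phi^m/u$. By the Cauchy--Schwarz inequality this gives
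$$\int|\nabla u|^m(z/u)^2\phi^m\le C\int|\nabla u|^{m-2}\big(|\nabla z|^2\phi^m+z^2\phi^{m-2}|\nabla\phi|^2\big)\le CI.$$
On $\{z>0\}$ we have $g^m\le C|\nabla u|^m+Cg^{m-2}|\nabla z|^2$. Hence $\int(g\phi)^m(z/u)^2\le CI$.
H\"older's inequality for the measure $(z/u)^2dx$ now yields
$$I\le(CI)^{1-2/m}\Big(\int u^{m-2}z^2|\nabla\phi|^m\Big)^{2/m}.$$
Thus $I\le C\eps\int u^{m-1}z|\nabla\phi|^m$, and (\ref{gain}) follows from (\ref{c3}).

\smallskip
Apply (\ref{gain}) $j$ times, on concentric balls with radii decreasing from $\frac12$ to $\frac14$. We get
$$\int_{B(x_0,1/4)}z^m\le\int_{B(x_0,1/4)}u^{m-1}z\le C_j\eps^{jm_0}.$$
So the set $E=\{x\in D\cap B(x_0,\frac14):w>u+\eps^n\}$ has measure at most $C_j\eps^{jm_0-nm}$.
By the Sobolev inequality, (\ref{thin}) holds with $\delta=C_j\eps^{(jm_0-nm)/N}$. Fix $j$ with
$\gamma(jm_0-nm)\ge nN$. Lemma \ref{sup} with $v=u+\eps^n$ and $t=L$ gives $w\le u+C\eps^n$ in $D\cap B(x_0,\frac18)$.
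It remains to use (\ref{comp}).
\end{proof}

\paragraph{\it Proof of Theorem \ref{PL}.}
Suppose, to the contrary, that $H\le LR_j^\alpha$ in $B_{4R_j}$ for some $L$ and some $R_j\to\infty$.
Apply (\ref{many}) to a small fixed multiple of $H$, with $R=R_j$, and let $j\to\infty$. This gives $H\le Cu$ in $D$.
After multiplying $H$ and $L$ by a constant we may assume that $\sup_DH/u=1$.

Lemma \ref{strict}, with $w=(1+\eps)H$, $R=2R_j$ and $n=2/\nu$, gives
$$(1+\eps)H\le u+C\eps^{2/\nu}R_j^\alpha\quad\mbox{in }D\cap B_{2R_j},$$
where $C$ is independent of $j$ and $\eps$. For small $\eps$ we apply (\ref{many}) with $\mu=C\eps^{2/\nu}$ and
let $j\to\infty$ again. The result is $(1+\eps)H\le\exp(C\eps^2)u$ in $D$. Hence $1+\eps\le\exp(C\eps^2)$,
which is false for small $\eps$.
\qed

\medskip
Under (\ref{S}) there is a subsolution with the critical growth.

\begin{lemma}\label{peak}
Let (\ref{S}) hold and let $0<h<\infty$. Then there is a nontrivial $H\in\Sub(\R^N)$ with $H\le|x|^h$.
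\end{lemma}

\begin{proof}
Let $\beta_j=h+1/j$. The obstacle $|x|^{\beta_j}$ has no majorant. By (e) there is an open $G_j\Subset D$ such that
the corresponding solution satisfies
$$A_j:=\sup_{G_j}|x|^{-\beta_j}w_{G_j}\ge j.$$
The function $W_j=w_{G_j}/A_j$ solves the problem with obstacle $|x|^{\beta_j}/A_j$. It satisfies
$W_j\le|x|^{\beta_j}$, and $W_j(x_j)>\frac34|x_j|^{\beta_j}$ at some point $x_j\in G_j$.

Put $K=4^{1/h}$. If $|x_j|<K$, set $H_j=(W_j-\frac12)_+$. Otherwise choose an integer $k\ge0$ with
$K\le\rho^{-k}|x_j|<\rho K$, and set
$$H_j(x)=\big(\rho^{-k\beta_j}W_j(\rho^kx)-2\big)_+.$$
In both cases extend $H_j$ by zero. In the second case, by (\ref{S}), the function $\rho^{-k\beta_j}W_j(\rho^kx)$ solves the
problem for $Q$ in $\rho^{-k}G_j$ with the same obstacle $|x|^{\beta_j}/A_j$. Moreover, $H_j$ vanishes outside
$\rho^{-k}\overline{G_j}\cap\{|x|\ge2^{1/\beta_j}\}$, which is a compact subset of $D$, again by (\ref{S}).
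In both cases the proof of (d) shows that $H_j\in\Sub(B_R)$ as soon as $R^{\beta_j}\le j/2$. Also
$$H_j\le|x|^{\beta_j},\qquad\sup_{B_{\rho K}}H_j\ge\tfrac14.$$
By the Caccioppoli inequality $(H_j)$ is bounded in $W^{1,m}$ on each ball, for large $j$. By the local maximum
estimate for subsolutions, $\int_{B_{2\rho K}}H_j^m\ge c>0$ for large $j$. By (a), a subsequence converges to a
nontrivial $Q$--subsolution $H$ with $0\le H\le|x|^h$. Since $W_0^{1,m}(D)$ is weakly closed, $H\in\Sub(\R^N)$.
\end{proof}

\paragraph{\it Proof of Theorem \ref{Main}.}
By Theorem \ref{Log}, a positive supersolution exists if $\alpha<h$, and none exists if $\alpha>h$.
If $s>m$, or if $s=m$ and $h>0$, then $\alpha<h$ for all $p<m-1$.
If $s<m$, then $\alpha$ increases from $0$ to $\infty$ as $p$ runs over $(-\infty,m-1)$.
This gives the formula for $p_\ast$ and the existence for $p<p_\ast$.

Finally, let (\ref{S}) hold and let $-\infty<p=p_\ast<m-1$. Then $0<\alpha=h<\infty$, and Lemma \ref{peak} together with
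Theorem \ref{PL} rules out a positive supersolution.
\qed

\section{An example on the critical line}\label{Ex}

Let $N=m=2$ and $Q=-\Delta$. Write $t=\mathrm{Re}\,\zeta$ and $r=|\zeta|$ in the half--plane $\Pi=\{t>0\}$.
For $b>0$ set
$$F(\zeta)=(\zeta+a)\log^{-b}(\zeta+a),\qquad\ell(r)=\log(r+a).$$
We take $a$ so large that $\mathrm{Re}\,F'>0$ and $|F|>1$ in $\Pi$. Then $F$ maps $\Pi$ conformally onto a domain $D_b$.
Moreover, $|F|$ is comparable to the increasing function $(r+a)\ell(r)^{-b}$, and $|F'|\asymp\ell(r)^{-b}$.

A superharmonic majorant of $|F|^\beta$ dominates the Poisson integral of the boundary values of $|F|^\beta$.
Conversely, this Poisson integral dominates $c|F|^\beta$, because the set $\{i\tau:|\tau|>|\zeta|\}$ has harmonic measure
$\frac12$ at $\zeta$. So $|x|^\beta$ has a majorant in $D_b$ if and only if
$\int^\infty r^{\beta-2}\ell(r)^{-b\beta}dr<\infty$. Thus $h=1$, and $|x|$ itself has a majorant if and only if $b>1$.

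The critical line $\alpha=1$ is $s=p+1$. On this line equation (\ref{eq}) in $D_b$ becomes
$$-\Delta u=Wu^p\quad\mbox{in }\Pi,\qquad W=|F'|^2|F|^{-p-1}\asymp(r+a)^{-p-1}\ell(r)^{-b(1-p)}.$$
Let $\Gamma$ denote the Green operator of $\Pi$.

\paragraph{\it Case $-1\le p\le0$, $b(1-p)>1$.}
Here $\int_\Pi t^{1+p}(1+r)^{-2}W<\infty$, so the potential $\Gamma(Wt^p)$ is finite.
The function $u=t+\Gamma(Wt^p)$ is a positive supersolution.

\paragraph{\it Case $0\le p<1$, $b(1-p)\le1$.}
Suppose that $u$ is a positive supersolution, so that $u\ge\Gamma(Wu^p)$. The Green function satisfies
$\Gamma(\zeta,\zeta')\ge c\,tt'|\zeta'|^{-2}$ for $|\zeta|\le|\zeta'|$. Hence
$$u(\zeta)\ge c\,t\,I(|\zeta|),\qquad\mbox{where }\ I(R):=\int_{\Pi\cap\{r>R\}}t\,r^{-2}Wu^p\in(0,\infty).$$
It follows that $-I'(R)\ge cR^{-1}\ell(R)^{-b(1-p)}I(R)^p$ for a.e.\ $R>1$. Integration shows that $I^{1-p}$ becomes
negative, which is impossible.

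\medskip
In the domain with $b=2$, a positive supersolution therefore exists at the critical point $(p,s)=(0,1)$. None exists
at the critical point $(\frac12,\frac32)$, although $|x|^\alpha$ has a majorant. In the domain with $b=1$, a positive
supersolution exists at $(p,s)=(-1,0)$, although $|x|^\alpha$ has no majorant. So condition (\ref{S}) cannot be dropped from
Theorem \ref{Main}, and neither part of Theorem \ref{Log} holds in general with $\sigma=0$.

\end{document}
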